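\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\PG}{\mathbf{P}(G)}
\newcommand{\Bor}{\mathrm{Bor}}
\newcommand{\cts}{\mathrm{cts}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}
\title[The Universality of Borel Cohomology]{The Universality of the Borel
Cohomology of Polish Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22A05, 20J06; Secondary 54H11, 18G15, 03E15}
\keywords{Polish group, Polish module, Borel cohomology, effaceable functor,
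Yoneda extension, crossed module, submeasure, Baire category}

\begin{abstract}
We prove that the Borel cohomology of an arbitrary Polish group is effaceable
in the category of Polish modules. It is therefore the universal
cohomological functor extending the functor of invariants, and it classifies
Yoneda extensions of Polish modules in every degree. This removes the
hypothesis of local compactness from theorems of Moore and Wigner. We deduce
that every Borel cohomology class of degree three comes from a crossed module
of Polish groups, and that the Borel cohomology of a Polish group is the
continuous cohomology of any of its countable dense subgroups.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the cohomology of a Polish group $G$ with coefficients in
Polish $G$-modules. One asks three things of such a theory; see \cite[Section
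1.1]{AM}. In degree zero it should be the functor of invariants. It should
assign a long exact sequence to every short exact sequence of Polish modules.
Finally, it should be \emph{effaceable}: every class of positive degree should
vanish in some larger Polish module. By Buchsbaum's criterion \cite{Buchsbaum},
these requirements determine the theory.

When $G$ is locally compact, Moore \cite{Moore} proved that the cohomology of
Borel cochains meets all three requirements. Wigner \cite{Wigner} deduced that
it classifies Yoneda extensions of Polish modules. Effaceability is also the
basis of the later work of Austin and Moore \cite{AM} and Austin \cite{Austin},
which proceeds by dimension shifting. There are universal theories for more
general groups, due to Segal \cite{Segal} and to Wagemann and Wockel \cite{WW}.
They allow only locally contractible modules and exact sequences with
continuous local sections.

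Borel cochains make sense for every Polish group, and the first two
requirements continue to hold. In degree two, a theorem of Brown \cite{Brown}
shows that Borel cocycles still describe Polish group extensions. The third
requirement is the difficult one. Moore effaces a class by embedding the
module $A$ into the module $L^{0}(G,A)$ of Haar measurable functions, which has
no cohomology in positive degrees. Without local compactness there is no Haar
measure, and an embedding into a Polish module with this property need not
exist at all (Proposition \ref{Proposition:no-acyclic}). This leaves the
problem of whether Borel cohomology is effaceable for every Polish group.
Equivalently, one asks whether Borel cocycles of every degree are realized by
Polish extensions, as they are in Brown's theorem. The accounts \cite{AM,Austin}
of Borel cohomology assume local compactness from the outset, and as far as we
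know the problem has remained open since the work of Brown, Wigner, and Moore.

We solve it affirmatively, for all Polish groups, all Polish modules, and all
degrees (Theorem \ref{Theorem:effacement}). Consequently, the Borel cohomology
of a Polish group is the Yoneda $\Ext$ of its category of Polish modules
(Theorem \ref{Theorem:Yoneda}). It also follows that every class of degree
three comes from a crossed module of Polish groups, and that every class of
degree at least two vanishes on some Polish extension of $G$. The same proof
identifies Borel cohomology with the continuous cohomology of any countable
dense subgroup.

Our starting point is Lupini's description of the exact completion of the
category of Polish groups \cite{Lupini}. There, a Borel-definable homomorphism
is replaced with its \emph{lifted graph}, a Polish group on which the
homomorphism lifts to a continuous one. Its Borel lifts are then improved by
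evaluating them at generic translates of the argument; see \cite[Proposition
4.6, Lemma 4.7, and Theorem 5.2]{Lupini}, and also \cite{BLP}. We carry out both
steps in higher degrees. Generic translates, organized by barycentric
subdivision, make a Borel cocycle continuous at each point of a prescribed
countable dense set. (For locally compact groups, representatives that are
continuous at the identity were found by Austin \cite[Theorem B]{Austin} using
effaceability.) A cocycle of degree $n$ is then resolved by a tower of $n$
lifted graphs.

In \cite{Lupini} the topology on a lifted graph is supplied by Brown's theorem.
In higher degrees another source is needed, and this is the main new ingredient
of the paper. We round the elements of $G$ into small identity neighborhoods, in
a way that depends on a random parameter and commutes with any given small
translation outside a small set of parameters. Smallness is measured by a
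submeasure, which takes the place of Haar measure. The rounding maps produce
primitives of cocycles whose orbits are continuous for the topology of uniform
convergence, and such primitives generate Polish modules.

Five sections follow. Section \ref{Section:modules} collects facts about Polish
modules, and Section \ref{Section:functors} does the same for cohomological
functors. Section \ref{Section:better} contains the Baire category argument.
The effacement theorem is proved in Section \ref{Section:effacement}, and its
consequences are drawn in Section \ref{Section:extensions}.

\section{Polish modules\label{Section:modules}}

Here we fix notation and state the background results that we use. General
references are \cite{Gao,Kechris}. Throughout the paper, $G$ is a Polish group
and $d\leq 1$ is a compatible \emph{right}-invariant metric on $G$. We also fix
a countable dense subgroup $\Gamma$ of $G$ and an enumeration
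$(\gamma_i)_{i\in\N}$ of $\Gamma$, possibly with repetitions, with $\gamma_0=1$.

\subsection{The category of Polish modules}

A \emph{seminorm} on an abelian group $E$ is a function $|\cdot|:E\to[0,1]$ with
$|0|=0$, $|-e|=|e|$, and $|e+e'|\leq|e|+|e'|$. It is a \emph{norm} if it
vanishes only at $0$. The topology of an abelian Polish group is induced by a
complete norm, and we tacitly fix one.

A \emph{Polish $G$-module} is an abelian Polish group with a jointly continuous
action of $G$ by automorphisms. We write $\PG$ for the category of Polish
$G$-modules and continuous equivariant homomorphisms. It is closed under finite
products, closed submodules, and quotients by closed submodules. A sequence
\begin{equation*}
0\longrightarrow K\longrightarrow P\longrightarrow Q\longrightarrow 0
\end{equation*}
in $\PG$ is \emph{short exact} if it is exact as a sequence of abstract groups.
In this case $K\to P$ is a closed embedding, while $P\to Q$ is open and has a
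Borel right inverse \cite[Theorem 12.17]{Kechris}. If $\theta:K\to A$ is a
morphism, then the \emph{pushout}
\begin{equation}\label{Equation:pushout}
B=(A\times P)/\{(\theta(m),-m):m\in K\}
\end{equation}
is a Polish $G$-module, and $0\to A\to B\to Q\to 0$ is short exact.

\subsection{Continuous vectors}

Let $G$ act by automorphisms on an abelian group $E$ with a seminorm. We
consider the following conditions, both of which hold in a Polish $G$-module:
\begin{itemize}
\item[(E1)] each $g\in G$ acts continuously;
\item[(E2)] for every $\varepsilon>0$ there are an identity neighborhood $V$ in
$G$ and $\eta>0$ such that $|ve|\leq\varepsilon$ whenever $v\in V$ and
$|e|<\eta$.
\end{itemize}
We call $e\in E$ a \emph{continuous vector} if $|ue-e|\to0$ as $u\to1$.

\begin{lemma}\label{Lemma:vectors}
Suppose that \textup{(E1)} and \textup{(E2)} hold. Then:
\begin{enumerate}
\item the action extends to the Hausdorff completion of $E$, where it again
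satisfies \textup{(E1)} and \textup{(E2)};
\item the continuous vectors form a closed invariant subgroup of $E$, on which
the action is jointly continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Continuous homomorphisms extend to completions, and the estimate in (E2)
passes to limits.

(2) The continuous vectors clearly form a subgroup. Invariance, closedness, and
joint continuity follow, in this order, from the identities
\begin{align*}
u(ge)-ge&=g\left((g^{-1}ug)e-e\right),\\
ue-e&=u(e-e')+(ue'-e')+(e'-e),\\
ug(e+e')-ge&=u(ge')+\left(u(ge)-ge\right).\qedhere
\end{align*}
\end{proof}

\subsection{Baire category and selections}

We will use four classical theorems. Let $X$ and $Y$ be Polish spaces.
\begin{itemize}
\item A Borel map $X\to Y$ has a continuous restriction to some dense
$G_\delta$ set \cite[Theorem 8.38]{Kechris}.
\item If $D\subseteq X\times Y$ is comeager, then comeager many of its sections
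are comeager (Kuratowski--Ulam \cite[Theorem 8.41]{Kechris}).
\item If $X_0\subseteq X$ and $R\subseteq X_0\times Y$ are Borel, and $R_x$ is
nonmeager for every $x\in X_0$, then $R$ contains the graph of a Borel map
$X_0\to Y$ (large section uniformization \cite[Theorem 18.6]{Kechris}).
\item If $Z$ is separable, metrizable, and zero-dimensional, then every
continuous map $Z\to Y$ lifts continuously along any continuous open surjection
$X\to Y$ (Michael \cite{Michael}).
\end{itemize}

\section{Cohomological functors\label{Section:functors}}

We now review the two theories that we are going to compare. Further details
can be found in \cite{AM,MacLane,Moore,Wigner}.

\subsection{Effaceable functors}

A \emph{cohomological functor} on $\PG$ is a sequence $(H^n)_{n\geq0}$ of
additive functors from $\PG$ to abelian groups, together with natural connecting
homomorphisms that turn every short exact sequence into a long exact sequence.
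We always require that $H^0(A)$ be the group $A^G$ of invariant elements.

\begin{definition}
A cohomological functor is \emph{effaceable} if for every $n\geq1$, every
Polish $G$-module $A$, and every $\xi\in H^n(A)$, there is a Polish $G$-module
$B$ containing $A$ as a closed submodule such that $\xi$ maps to zero in
$H^n(B)$.
\end{definition}

\subsection{Yoneda extensions}

Give $\Z$ the trivial action. For $n\geq1$, let $\Ext^n_G(\Z,A)$ be the group of
Yoneda equivalence classes of exact sequences
\begin{equation}\label{Equation:Yoneda}
0\longrightarrow A\longrightarrow E_1\longrightarrow\cdots\longrightarrow
E_n\longrightarrow\Z\longrightarrow0
\end{equation}
in $\PG$, and put $\Ext^0_G(\Z,A)=A^G$. These groups form a cohomological functor
\cite{Yoneda}, \cite[Chapter XII]{MacLane}. It is effaceable, since the class of
\eqref{Equation:Yoneda} vanishes under $A\to E_1$.

Let $H$ be any cohomological functor. Splitting \eqref{Equation:Yoneda} into
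short exact sequences, and applying the $n$ connecting homomorphisms to
$1\in H^0(\Z)$, defines a morphism of cohomological functors
\begin{equation*}
\Phi^n:\Ext^n_G(\Z,A)\longrightarrow H^n(A)
\end{equation*}
that is the identity in degree zero. The next lemma is a form of Buchsbaum's
criterion \cite{Buchsbaum}.

\begin{lemma}\label{Lemma:Buchsbaum}
The morphism $\Phi$ is an isomorphism if and only if $H$ is effaceable.
\end{lemma}

\begin{proof}
Necessity is clear. Suppose that $H$ is effaceable and that $\Phi^{n-1}$ is
bijective for all modules. A class in $H^n(A)$ that vanishes in $B$ comes from
$H^{n-1}(B/A)$, and hence lies in the image of $\Phi^n$. Next suppose that
$\Phi^n(\alpha)=0$. Choose $B\supseteq A$ in which $\alpha$ vanishes, so that
$\alpha$ comes from some $\alpha'\in\Ext^{n-1}_G(\Z,B/A)$. By exactness,
$\Phi^{n-1}(\alpha')$ comes from $H^{n-1}(B)$. Therefore $\alpha'$ comes from
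$\Ext_G^{n-1}(\Z,B)$, and $\alpha=0$.
\end{proof}

\subsection{Borel cohomology}

Let $\Z[G^{q+1}]$ be the free abelian group on $G^{q+1}$, with boundary
\begin{equation*}
\partial(x_0,\ldots,x_q)=\sum_{l=0}^{q}(-1)^l
(x_0,\ldots,\widehat{x_l},\ldots,x_q).
\end{equation*}
A function $f:G^{q+1}\to A$ is extended additively to $\Z[G^{q+1}]$, and its
coboundary is $\delta f=f\circ\partial$. The group $G$ acts on such functions by
\begin{equation*}
(gf)(x_0,\ldots,x_q)=g\cdot f(g^{-1}x_0,\ldots,g^{-1}x_q).
\end{equation*}
The fixed points are the equivariant functions. We denote by $C^q_{\Bor}(G,A)$
the group of equivariant Borel functions $G^{q+1}\to A$. The cohomology
$H^*_{\Bor}(G,A)$ of this complex is the \emph{Borel cohomology} of $G$.

Restriction to $\{1\}\times G^q$ identifies $C^q_{\Bor}(G,A)$ with the group of
all Borel functions $G^q\to A$. Hence Borel cochains lift along surjections of
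Polish modules, and $H^*_{\Bor}(G,-)$ is a cohomological functor.

We will need the prism operator. For arbitrary maps $\rho,\sigma:G\to G$ and
$f:G^{q+1}\to A$ with $q\geq1$, define $h_{\rho,\sigma}f:G^q\to A$ by
\begin{equation*}
(h_{\rho,\sigma}f)(x)=\sum_{l=0}^{q-1}(-1)^l
f\left(\rho(x_0),\ldots,\rho(x_l),\sigma(x_l),\ldots,\sigma(x_{q-1})\right).
\end{equation*}
If $\delta f=0$, then the usual computation gives
\begin{equation}\label{Equation:prism}
(\delta h_{\rho,\sigma}f)(x_0,\ldots,x_q)
=f(\sigma(x_0),\ldots,\sigma(x_q))-f(\rho(x_0),\ldots,\rho(x_q)).
\end{equation}

\subsection{Acyclic modules}

For locally compact $G$, the single embedding $A\to L^0(G,A)$ effaces all
classes at once. The following example shows that in general the larger module
must depend on the class.

\begin{proposition}\label{Proposition:no-acyclic}
Let $G=\R^{\N}$ act trivially on $\R$. If $B$ is a Polish $G$-module containing
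$\R$ as a closed submodule, then the map
$H^1_{\Bor}(G,\R)\to H^1_{\Bor}(G,B)$ is nonzero.
\end{proposition}

\begin{proof}
Let $S$ be the subgroup of those $b\in B$ such that $\chi_b(g):=gb-b$ belongs to
$\R$ for all $g\in G$. If the map in question were zero, then every continuous
homomorphism $G\to\R$ would be of the form $\chi_b$.

By (E2), there are an identity neighborhood $V$ in $G$ and a zero neighborhood
$W$ in $S$ such that $\chi_b(V)\subseteq[-1,1]$ for $b\in W$. For some $m$, the
set $V$ contains the subgroup $G_m$ of sequences whose first $m$ entries vanish.
Hence $\chi_b$ vanishes on $G_m$ for $b\in W$. The homomorphism
$b\mapsto\chi_b|_{G_m}$ thus has open kernel, and its range is countable because
$S$ is separable. But the continuous homomorphisms $G\to\R$ have uncountably
many distinct restrictions to $G_m$.
\end{proof}

\section{Better cocycles\label{Section:better}}

The goal of this section is to make a Borel cocycle continuous at every point
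with coordinates in $\Gamma$. We stress that this means continuity at these
points as a function on all of $G^{n+1}$. The argument extends the use of
generic translates in \cite[Lemma 4.7 and Theorem 5.2]{Lupini} from lifts of
homomorphisms to cocycles of any degree.

\subsection{Generic barycenters}

We let $G$ act on its powers by left translation. A \emph{flag} of
$x\in G^{k+1}$ is a sequence $(x^k,\ldots,x^0)$ in which $x^k=x$ and $x^{j-1}$ is
obtained from $x^j$ by deleting one entry. Flags are indexed by the positions of
the deleted entries.

\begin{lemma}\label{Lemma:barycenters}
Let $D\subseteq G^{n+1}$ be an invariant dense $G_\delta$ set. There are
equivariant Borel maps $b_k:G^{k+1}\to G$, for $0\leq k\leq n$, such that:
\begin{enumerate}
\item $b_k$ is continuous at every point of $\Gamma^{k+1}$;
\item $(b_n(x^n),\ldots,b_0(x^0))\in D$ for every flag of every $x\in G^{n+1}$.
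\end{enumerate}
\end{lemma}

\begin{proof}
Put $D_n=D$, and define recursively
\begin{equation*}
D_{k-1}=\left\{z\in G^k:\{y\in G:(y,z)\in D_k\}\text{ is comeager}\right\}.
\end{equation*}
These sets are invariant, and they are comeager by the Kuratowski--Ulam theorem.
They are $G_\delta$, because the set of points over which an open set has dense
section is $G_\delta$. By invariance, $D_0=G$.

Since $\Gamma$ is countable, a generic tuple $(y_0,\ldots,y_n)\in G^{n+1}$
satisfies
\begin{equation*}
(g_ky_k,\ldots,g_0y_0)\in D_k\qquad(k\leq n,\ g_0,\ldots,g_k\in\Gamma).
\end{equation*}
Fix such a tuple. Let $X_k$ be the set of $x\in G^{k+1}$ such that
\begin{equation*}
(x_{l_j}y_j,\ldots,x_{l_0}y_0)\in D_j\qquad(j\leq k,\ 0\leq l_0,\ldots,l_j\leq k).
\end{equation*}
This is an invariant $G_\delta$ set containing $\Gamma^{k+1}$. Deleting an entry
from an element of $X_k$ gives an element of $X_{k-1}$. We construct equivariant
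Borel maps $b_k$ with the following stronger properties:
\begin{itemize}
\item[(a)] $b_k(x)=x_0y_k$ for $x\in X_k$, and $b_k$ is continuous at every point
of $X_k$;
\item[(b)] $(b_k(x^k),\ldots,b_0(x^0))\in D_k$ for every flag of every
$x\in G^{k+1}$.
\end{itemize}

Set $b_0(x)=xy_0$. Suppose that $b_0,\ldots,b_{k-1}$ have been defined. We first
define $b_k$ on $Y=\{1\}\times G^k$. For $x\in Y$, let $R_x$ be the set of
$y\in G$ such that
\begin{equation*}
\left(y,b_{k-1}(x^{k-1}),\ldots,b_0(x^0)\right)\in D_k
\end{equation*}
for all the finitely many flags of $x$. The relation $R$ is Borel, and each $R_x$
is comeager by (b) for $k-1$. If $x\in X_k\cap Y$, then $y_k\in R_x$ by (a) in
lower degrees, and we put $b_k(x)=y_k$.

Write $X_k\cap Y=\bigcap_mO_m$, where $Y=O_0\supseteq O_1\supseteq\cdots$ are
open in $Y$. By large section uniformization, we can define $b_k$ on
$Y\setminus X_k$ in a Borel way so that
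\begin{equation*}
b_k(x)\in R_x\quad\text{and}\quad d(b_k(x),y_k)<2^{-m}
\qquad(x\in O_m\setminus O_{m+1}).
\end{equation*}
Then $d(b_k(x),y_k)<2^{-m}$ throughout $O_m$, so $b_k:Y\to G$ is continuous at
every point of $X_k\cap Y$. Finally, put $b_k(x)=x_0b_k(x_0^{-1}x)$ for arbitrary
$x\in G^{k+1}$. Properties (a) and (b) follow from the invariance of $X_k$ and
$D_k$.
\end{proof}

\subsection{The regularization theorem}

\begin{theorem}\label{Theorem:regularization}
Let $A$ be a Polish $G$-module and $n\geq1$. Every class in $H^n_{\Bor}(G,A)$ is
represented by a cocycle that is continuous at every point of $\Gamma^{n+1}$.
\end{theorem}

\begin{proof}
Let $c\in C^n_{\Bor}(G,A)$ be a cocycle. Choose a dense $G_\delta$ subset of
$\{1\}\times G^n$ on which the restriction of $c$ is continuous, and let $D$ be
the union of its translates. Then $D$ is an invariant dense $G_\delta$ set, and
$c|_D$ is continuous since $c(x)=x_0\cdot c(x_0^{-1}x)$. Let $b_0,\ldots,b_n$ be
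given by Lemma \ref{Lemma:barycenters}.

Write $y*(z_0,\ldots,z_j)=(y,z_0,\ldots,z_j)$, and extend this operation
additively. Then $\partial(y*w)=w$ whenever $w$ is a cycle of positive degree, or
a chain of degree zero whose coefficients sum to zero. For $x\in G^{k+1}$ with
$k\leq n$, define recursively
\begin{align*}
S(x)&=(b_0(x)), & T(x)&=x_0*(S(x)-x) & &(k=0),\\
S(x)&=b_k(x)*S(\partial x), & T(x)&=x_0*(S(x)-x-T(\partial x)) & &(k\geq1).
\end{align*}
By induction, $\partial S=S\partial$ and $\partial T+T\partial=S-\mathrm{id}$.
Each of $S(x)$ and $T(x)$ is a signed sum, of a form independent of $x$, of
tuples whose entries are equivariant Borel functions of $x$. Thus $c\circ S$ and
$c\circ T$ are Borel cochains, of degrees $n$ and $n-1$, and
\begin{equation*}
c\circ S=c+\delta(c\circ T).
\end{equation*}
Moreover, $c(S(x))$ is a signed sum of the terms $c(b_n(x^n),\ldots,b_0(x^0))$
over the flags of $x$. The argument of each term always lies in $D$, and as a
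function of $x$ it is continuous at every point of $\Gamma^{n+1}$. Since $c|_D$ is
continuous, $c\circ S$ is continuous at these points.
\end{proof}

\section{Effacement of Borel cohomology\label{Section:effacement}}

We now prove that Borel cohomology is effaceable. The main step is Proposition
\ref{Proposition:primitive}, which provides primitives that are continuous
vectors for the uniform norm.

\subsection{A substitute for Haar measure}

Let $\Omega=[0,1]^{\N}$. For $\varepsilon\geq0$, an \emph{$\varepsilon$-box} is a
set $\prod_{i}B_i\subseteq\Omega$, where each $B_i\subseteq[0,1]$ is a Borel set
of Lebesgue measure at least $1-\varepsilon$. Two properties of boxes matter. The
intersection of an $\varepsilon$-box and an $\varepsilon'$-box is an
$(\varepsilon+\varepsilon')$-box, and an $\varepsilon$-box with $\varepsilon<1$ is
nonempty. Thus, declaring the complement of an $\varepsilon$-box to have size at
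most $\varepsilon$ defines a nonzero submeasure on $\Omega$. It is akin to the
pathological submeasures of Herer and Christensen \cite{HC} and Talagrand
\cite{Talagrand}.

A function $\varphi$ on $\Omega$ is a \emph{step function} if there are $m\in\N$
and a finite partition of $[0,1]$ into intervals such that $\varphi(\omega)$
depends only on which intervals contain $\omega_0,\ldots,\omega_m$. Let $A$ be a
Polish $G$-module. On the group of step functions $\varphi:\Omega\to A$, the
formula
\begin{equation*}
|\varphi|=\inf\{\varepsilon>0:|\varphi(\omega)|\leq\varepsilon\text{ for all
}\omega\text{ in some }\varepsilon\text{-box}\}
\end{equation*}
defines a seminorm. We let $A^\sharp$ be the Hausdorff completion. This is a
variant of the groups of step functions of Hartman and Mycielski \cite{HM} and
Segal \cite{Segal}, with a submeasure as in \cite{HC} in place of a measure.

\begin{lemma}\label{Lemma:sharp}
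The pointwise action of $G$ makes $A^\sharp$ a Polish $G$-module. The constant
functions give an isometric embedding of $A$ onto a closed submodule of
$A^\sharp$.
\end{lemma}

\begin{proof}
A small change in the endpoints of the intervals leaves a step function
unchanged on an $\varepsilon$-box with $\varepsilon$ small. Hence the step
functions with rational endpoints and values in a fixed countable dense subset of
$A$ are dense, and $A^\sharp$ is Polish.

Conditions (E1) and (E2) pass from $A$ to the step functions: it suffices to
apply them pointwise on a box, taking $\eta\leq\varepsilon$. Every step function
is a continuous vector, since it has finitely many values. By Lemma
\ref{Lemma:vectors}, the action extends to a jointly continuous action on
$A^\sharp$. Finally, the constant function $a$ has seminorm $|a|$, because
$\varepsilon$-boxes are nonempty for $\varepsilon<1$. The image of $A$ is complete,
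hence closed.
\end{proof}

\subsection{Rounding maps}

For $r>0$, $\omega\in\Omega$, and $x\in G$, define
\begin{equation*}
i_r^\omega(x)=\min\{i\in\N:d(x,\gamma_i)<r(1+\omega_i)\},\qquad
\rho_r^\omega(x)=x\,\gamma_{i^\omega_r(x)}^{-1}.
\end{equation*}
Partitioning a metric space by successively removing balls of random radius is a
familiar device in the theory of metric embeddings \cite{Bartal,CKR}. With boxes
in place of probabilities, the estimate in (3) below holds with no assumption on
the geometry of $G$.

\begin{lemma}\label{Lemma:rounding}
Let $r>0$ and $x,x'\in G$.
\begin{enumerate}
\item We have $d(\rho^\omega_r(x),1)<2r$ and $\rho_2^\omega(x)=x$ for all $\omega$.
\item The map $\omega\mapsto i_r^\omega(x)$ is a step function. On some
neighborhood of $x$, the functions $i^\omega_r$ are bounded uniformly in $\omega$.
\item We have $i_r^\omega(x)=i_r^\omega(x')$ for all $\omega$ in some
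$(2d(x,x')/r)$-box.
\item For $u\in G$, we have $\rho_r^\omega(ux)=u\rho^\omega_r(x)$ for all $\omega$
in some $(2d(u,1)/r)$-box.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By right invariance, $d(x\gamma_i^{-1},1)=d(x,\gamma_i)$. Also
$i_2^\omega(x)=0$, since $d\leq1$.

(2) Choose $m$ with $d(x,\gamma_m)<r$. On the open ball of radius $r$ around
$\gamma_m$ we have $i^\omega_r\leq m$ for all $\omega$. The value $i_r^\omega(x)$
is determined by which of the inequalities $\omega_i>d(x,\gamma_i)/r-1$, for
$i\leq m$, hold.

(3) Put
\begin{equation*}
B_i=\{t\in[0,1]:|r(1+t)-d(x,\gamma_i)|>d(x,x')\}.
\end{equation*}
This set has measure at least $1-2d(x,x')/r$. If $t\in B_i$, then
$d(x,\gamma_i)<r(1+t)$ if and only if $d(x',\gamma_i)<r(1+t)$. So the two indices
agree on $\prod_iB_i$.

(4) Apply (3) to $x'=ux$, noting that $d(ux,x)=d(u,1)$.
\end{proof}

\subsection{Uniform cochains}

For a function $f:G^{q+1}\to A$, write $\|f\|=\sup_x|f(x)|$. Recall that our norms
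are bounded by $1$.

\begin{definition}
For $q\geq0$, let $\U^q(A)$ be the group of Borel functions $f:G^{q+1}\to A$ such
that:
\begin{enumerate}
\item $f$ is continuous at every point of $\Gamma^{q+1}$;
\item $\|uf-f\|\to0$ as $u\to1$.
\end{enumerate}
\end{definition}

The elements of $\U^q(A)$ are not required to be equivariant, and $\U^q(A)$ need
not be separable.

\begin{lemma}\label{Lemma:uniform}
The group $\U^q(A)$ is complete for the norm $\|\cdot\|$. It is invariant under
$G$, and the action on it is jointly continuous.
\end{lemma}

\begin{proof}
The group of all Borel functions $G^{q+1}\to A$ is complete, and it inherits (E1)
and (E2) from $A$. By Lemma \ref{Lemma:vectors}, the functions satisfying (2) form
a closed invariant subgroup on which the action is jointly continuous. Within it,
(1) defines a closed $\Gamma$-invariant subgroup. Since $\Gamma$ is dense and the
orbit maps are continuous, this subgroup is $G$-invariant.
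\end{proof}

The coboundary is a continuous equivariant homomorphism $\U^q(A)\to\U^{q+1}(A)$.
Its kernel on $\U^0(A)$ consists of the constant functions, and is isomorphic to
$A$ as a Polish $G$-module. By Lemma \ref{Lemma:sharp}, we can regard $\U^q(A)$ as
a subgroup of $\U^q(A^\sharp)$, with the same norm. The shift from $A$ to
$A^\sharp$ in the next statement is reminiscent of a complex suggested by Austin
\cite[Section 2]{Austin}, in which Segal's construction is iterated once for each
degree.

\begin{proposition}\label{Proposition:primitive}
Let $q\geq1$, and let $f\in\U^q(A)$ satisfy $\delta f=0$. Then there is
$\beta\in\U^{q-1}(A^\sharp)$ such that
\begin{equation*}
\delta\beta=f\qquad\text{and}\qquad\|\beta\|\leq(4q+1)\|f\|.
\end{equation*}
\end{proposition}

\begin{proof}
Put $a=f(1,\ldots,1)$. If $q$ is odd, then $a=\delta f(1,\ldots,1)=0$. If $q$ is
even, then the constant function $a$ on $G^{q+1}$ is the coboundary of the constant
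function $a$ on $G^q$. Since $|a|\leq\|f\|$ and $\|f-a\|\leq2\|f\|$, it suffices to
assume that $a=0$ and to find a primitive of norm at most $2q\|f\|$. We may also
assume that $f\neq0$.

As $f$ is continuous at $(1,\ldots,1)$, there are $2=r_0>r_1>r_2>\cdots>0$ such
that
\begin{equation}\label{Equation:small}
|f(x)|\leq2^{-j}\|f\|\quad\text{whenever }d(x_l,1)<2r_j\text{ for all }l\leq q.
\end{equation}
For $x\in G^q$, let $\beta_j(x)\in A^\sharp$ be the class of
\begin{equation*}
\omega\longmapsto\left(h_{\rho^\omega_{r_j},\,\rho^\omega_{r_{j+1}}}f\right)(x),
\end{equation*}
which is a step function by Lemma \ref{Lemma:rounding}(2). By Lemma
\ref{Lemma:rounding}(1) and \eqref{Equation:small},
\begin{equation}\label{Equation:summable}
\|\beta_j\|\leq q\,2^{-j}\|f\|.
\end{equation}
We check that $\beta_j\in\U^{q-1}(A^\sharp)$.

\emph{Measurability and continuity.} Let $\mathbf{i}^\omega(x)\in\N^{2q}$ list the
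indices $i^\omega_r(x_l)$ for $l<q$ and $r\in\{r_j,r_{j+1}\}$. For
$\mathbf{i}=(i_0,\ldots,i_{q-1},i'_0,\ldots,i'_{q-1})\in\N^{2q}$, put
\begin{equation*}
F_{\mathbf{i}}(x)=\sum_{l=0}^{q-1}(-1)^lf\left(x_0\gamma_{i_0}^{-1},\ldots,
x_l\gamma_{i_l}^{-1},x_l\gamma_{i'_l}^{-1},\ldots,
x_{q-1}\gamma_{i'_{q-1}}^{-1}\right).
\end{equation*}
This function is Borel, and it is continuous at every point of $\Gamma^q$. For
$e\in A$, let $J_{\mathbf{i}}(x,e)\in A^\sharp$ be the class of the step function
equal to $e$ where $\mathbf{i}^\omega(x)=\mathbf{i}$ and to $0$ elsewhere. If $x'$
is close to $x$, then by Lemma \ref{Lemma:rounding}(3) we have
$\mathbf{i}^\omega(x')=\mathbf{i}^\omega(x)$ on an $\varepsilon$-box with
$\varepsilon$ small. Hence $J_{\mathbf{i}}:G^q\times A\to A^\sharp$ is continuous.
Now
\begin{equation*}
\beta_j(x)=\sum_{\mathbf{i}}J_{\mathbf{i}}(x,F_{\mathbf{i}}(x)),
\end{equation*}
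and the sum is locally finite by Lemma \ref{Lemma:rounding}(2). Therefore $\beta_j$
is Borel, and it is continuous at every point of $\Gamma^q$.

\emph{Continuity of the orbit.} Let $u\in G$ and $x\in G^q$. By Lemma
\ref{Lemma:rounding}(4), there is a $(4q\,d(u,1)/r_{j+1})$-box on which
\begin{equation*}
\rho_r^\omega(ux_l)=u\rho_r^\omega(x_l)\qquad(l<q,\ r\in\{r_j,r_{j+1}\}).
\end{equation*}
For $\omega$ in this box, the value at $\omega$ of the step function
$u\cdot\beta_j(x)-\beta_j(ux)$ is a signed sum of $q$ terms of the form
\begin{equation*}
u\cdot f(z)-f(uz)=(uf-f)(uz),\qquad z\in G^{q+1}.
\end{equation*}
Since $u\cdot\beta_j(x)=(u\beta_j)(ux)$ and $x$ is arbitrary, we obtain
\begin{equation*}
\|u\beta_j-\beta_j\|\leq\max\left\{q\|uf-f\|,\ \frac{4q\,d(u,1)}{r_{j+1}}\right\}.
\end{equation*}
The right-hand side tends to $0$ as $u\to1$. Thus $\beta_j\in\U^{q-1}(A^\sharp)$.

By \eqref{Equation:summable} and Lemma \ref{Lemma:uniform}, the series
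$\beta=-\sum_j\beta_j$ converges in $\U^{q-1}(A^\sharp)$, and
$\|\beta\|\leq2q\|f\|$. Recall that $\rho^\omega_{r_0}$ is the identity. By
\eqref{Equation:prism}, applied for each $\omega$, the element
$f(x)+\sum_{j<N}\delta\beta_j(x)$ is the class of the step function
\begin{equation*}
\omega\longmapsto f\left(\rho^\omega_{r_N}(x_0),\ldots,\rho^\omega_{r_N}(x_q)\right).
\end{equation*}
Its norm is at most $2^{-N}\|f\|$ by \eqref{Equation:small}. Letting $N\to\infty$
gives $\delta\beta=f$.
\end{proof}

\subsection{Lifted graphs}

The following lemma plays the role of \cite[Proposition 4.6]{Lupini}. A
homomorphism into a group of cocycles is lifted to primitives after passing to a
Polish submodule of its lifted graph.

\begin{lemma}\label{Lemma:graph}
Let $K$ and $A$ be Polish $G$-modules, let $q\geq1$, and let
$\theta:K\to\U^q(A)$ be a continuous equivariant homomorphism with
$\delta\theta=0$. There are a surjection $\pi:P\to K$ in $\PG$ and a continuous
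equivariant homomorphism $\Theta:P\to\U^{q-1}(A^\sharp)$ such that
$\delta\Theta=\theta\pi$.
\end{lemma}

\begin{proof}
The lifted graph
\begin{equation*}
L=\{(m,\beta)\in K\times\U^{q-1}(A^\sharp):\delta\beta=\theta(m)\}
\end{equation*}
is a closed invariant subgroup of the product. Fix a countable dense subgroup
$K'$ of $K$. By Proposition \ref{Proposition:primitive}, for each $m\in K'$ we can
choose $(m,\beta_m)\in L$ with $\|\beta_m\|\leq(4q+1)\|\theta(m)\|$. Let $P$ be the
closed subgroup of $L$ generated by the $\Gamma$-translates of these elements. It
is complete and separable. It is $\Gamma$-invariant, hence $G$-invariant. Thus $P$
is a Polish $G$-module by Lemma \ref{Lemma:uniform}. Let $\pi$ and $\Theta$ be the
coordinate projections.

It remains to see that $\pi$ is onto. Since $K'$ is dense and $\theta$ is
continuous, every $m\in K$ is the sum of a series $\sum_im_i$ with $m_i\in K'$ and
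$\sum_i(|m_i|+\|\theta(m_i)\|)<\infty$. Then $\sum_i(m_i,\beta_{m_i})$ converges in
$P$ to a preimage of $m$.
\end{proof}

Suppose that $P$ is a Polish $G$-module, $\Theta:P\to\U^q(A)$ is a continuous
equivariant homomorphism, and $\varphi\in C^k_{\Bor}(G,P)$. We define their cup
product by
\begin{equation*}
\langle\Theta,\varphi\rangle(x_0,\ldots,x_{k+q})
=\Theta(\varphi(x_0,\ldots,x_k))(x_k,\ldots,x_{k+q}).
\end{equation*}
This function is equivariant. It is Borel, because $(m,x)\mapsto\Theta(m)(x)$ is
continuous in $m$ and Borel in $x$, and $P$ is separable. Thus
$\langle\Theta,\varphi\rangle\in C^{k+q}_{\Bor}(G,A)$. Expanding the coboundaries
gives the Leibniz rule
\begin{equation}\label{Equation:Leibniz}
\delta\langle\Theta,\varphi\rangle=\langle\Theta,\delta\varphi\rangle
+(-1)^k\langle\delta\Theta,\varphi\rangle.
\end{equation}

\subsection{The effacement theorem}

\begin{theorem}\label{Theorem:effacement}
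Let $G$ be a Polish group, let $A$ be a Polish $G$-module, and let
$\xi\in H^n_{\Bor}(G,A)$ with $n\geq1$. There is a Polish $G$-module $B$,
containing $A$ as a closed submodule, such that $\xi$ maps to zero in
$H^n_{\Bor}(G,B)$.
\end{theorem}

\begin{proof}
By Theorem \ref{Theorem:regularization}, we can represent $\xi$ by a cocycle $c$
that is continuous at every point of $\Gamma^{n+1}$. Since $c$ is fixed by $G$, it
belongs to $\U^n(A)$.

Put $A_0=A$ and $A_{k+1}=A_k^\sharp$. Let $K_0=\Z$, and define
$\theta_0:K_0\to\U^n(A_0)$ by $\theta_0(1)=c$. Applying Lemma \ref{Lemma:graph}
repeatedly, we obtain for $0\leq k<n$ short exact sequences
\begin{equation*}
0\longrightarrow K_{k+1}\longrightarrow P_k\xrightarrow{\ \pi_k\ }K_k
\longrightarrow0
\end{equation*}
in $\PG$ and continuous equivariant homomorphisms
$\Theta_k:P_k\to\U^{n-k-1}(A_{k+1})$ such that
\begin{equation*}
\delta\Theta_k=\theta_k\pi_k,\qquad\text{where }\theta_{k+1}:=\Theta_k|_{K_{k+1}}.
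\end{equation*}
The recursion can be continued at each step because $\delta\theta_{k+1}=0$. The
last map $\theta_n$ takes values in the kernel of $\delta$ on $\U^0(A_n)$, so it is
a morphism $K_n\to A_n$ in $\PG$.

Let $z_0\in C^0_{\Bor}(G,K_0)$ be the constant cocycle $1$. Given a cocycle
$z_k\in C^k_{\Bor}(G,K_k)$ with $k<n$, choose a lift $p_k\in C^k_{\Bor}(G,P_k)$, and
put $z_{k+1}=\delta p_k$. This is a cocycle with values in $K_{k+1}$. Regard each
$A_k$ as a submodule of $A_n$. By \eqref{Equation:Leibniz},
\begin{equation*}
\delta\langle\Theta_k,p_k\rangle=\langle\theta_{k+1},z_{k+1}\rangle
+(-1)^k\langle\theta_k,z_k\rangle.
\end{equation*}
Since $\langle\theta_0,z_0\rangle=c$ and
$\langle\theta_n,z_n\rangle=\theta_n\circ z_n$, it follows that $c$ is cohomologous
to $\pm\,\theta_n\circ z_n$ in $C^n_{\Bor}(G,A_n)$.

Let $B$ be the pushout \eqref{Equation:pushout} of $K_n\to P_{n-1}$ along
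$\theta_n$. It contains $A_n$, and hence $A$, as a closed submodule. In $B$, the
cocycle $\theta_n\circ z_n$ coincides with the image of $z_n=\delta p_{n-1}$, which
is a Borel coboundary. Hence $\xi$ maps to zero.
\end{proof}

\section{Polish extensions\label{Section:extensions}}

We conclude with the consequences of Theorem \ref{Theorem:effacement} and of its
proof.

\subsection{Multiple extensions}

Combining Theorem \ref{Theorem:effacement} with Lemma \ref{Lemma:Buchsbaum} gives
the following result, which is due to Moore \cite{Moore} and Wigner \cite{Wigner}
for locally compact groups.

\begin{theorem}\label{Theorem:Yoneda}
For every Polish group $G$, every Polish $G$-module $A$, and every $n\geq0$, the
natural map
\begin{equation*}
\Phi^n:\Ext^n_G(\Z,A)\longrightarrow H^n_{\Bor}(G,A)
\end{equation*}
is an isomorphism. Up to isomorphism, Borel cohomology is the only effaceable
cohomological functor on $\PG$.
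\end{theorem}

The category $\PG$ is quasi-abelian, and a quasi-abelian category has the same
derived category as its left heart \cite{Schneiders}. Theorem \ref{Theorem:Yoneda}
therefore also says that Borel cochains compute $\Ext^*(\Z,A)$ in the left heart of
$\PG$, which is its exact completion; see \cite{Lupini,LupiniHeart}.

\subsection{Crossed modules}

In this subsection we identify cochains with functions on $G^n$ through the
inhomogeneous bar complex. We use Brown's theorem in the following form
\cite[Theorem, p.~73]{Brown}; see also \cite[Theorem 4.4]{Lupini}. If $C$ is a
Polish $G$-module and $w:G^2\to C$ is a normalized Borel cocycle, then there are an
extension of Polish groups
\begin{equation}\label{Equation:Brown}
0\longrightarrow C\longrightarrow E\xrightarrow{\ \pi\ }G\longrightarrow1
\end{equation}
inducing the given action on $C$, and a Borel section $s$ of $\pi$ with
$w(g,h)=s(g)s(h)s(gh)^{-1}$.

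A \emph{Polish crossed module} is a continuous homomorphism $\mu:M\to E$ of Polish
groups with closed image, together with a continuous action of $E$ on $M$ by
automorphisms, such that $\mu(e\cdot m)=e\mu(m)e^{-1}$ and
$\mu(m)\cdot m'=mm'm^{-1}$. Its kernel $A$ is a Polish module over its cokernel $G$.
Choose a Borel section $s:G\to E$ and a Borel map $F:G^2\to M$ with
$\mu(F(g,h))=s(g)s(h)s(gh)^{-1}$. As in \cite{MW}, the formula
\begin{equation*}
\left(s(g)\cdot F(h,k)\right)F(g,hk)F(gh,k)^{-1}F(g,h)^{-1}
\end{equation*}
defines an $A$-valued cocycle. Its class in $H^3_{\Bor}(G,A)$ is the
\emph{characteristic class} of the crossed module.

\begin{corollary}
Let $G$ be a Polish group, and let $A$ be a Polish $G$-module.
\begin{enumerate}
\item Every element of $H^3_{\Bor}(G,A)$ is the characteristic class of a Polish
crossed module with kernel $A$ and cokernel $G$.
\item For every $\xi\in H^n_{\Bor}(G,A)$ with $n\geq2$, there are a Polish group $E$
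and a continuous surjective homomorphism $\pi:E\to G$ with abelian kernel such that
$\pi^*\xi=0$ in $H^n_{\Bor}(E,A)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Given $\xi$, choose $B$ as in Theorem \ref{Theorem:effacement} and put $C=B/A$.
Then $\xi$ is the image under the connecting homomorphism of the class of a
normalized Borel cocycle $w:G^2\to C$. Form the extension \eqref{Equation:Brown}.
The composite $B\to C\to E$, with $E$ acting on $B$ through $G$, is a Polish crossed
module. We can take for $F$ a Borel lift of $w$ to $B$. The characteristic class is
then the class of the coboundary of $F$, which is $\xi$.

(2) After $n-2$ applications of Theorem \ref{Theorem:effacement}, the class $\xi$ is
the image of some $[w]\in H^2_{\Bor}(G,C)$ under a composite of connecting
homomorphisms. Form \eqref{Equation:Brown}. Up to sign, $\pi^*w$ is the coboundary
of the Borel map $e\mapsto e\,s(\pi(e))^{-1}$ from $E$ to $C$. As $\pi^*$ commutes
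with connecting homomorphisms, $\pi^*\xi=0$.
\end{proof}

\subsection{Dense subgroups}

Give $\Gamma$ the topology inherited from $G$. We denote by $H^*_{\cts}(\Gamma,A)$
the cohomology of the complex of continuous $\Gamma$-equivariant maps
$\Gamma^{q+1}\to A$.

\begin{lemma}\label{Lemma:extension}
A jointly continuous action of $\Gamma$ by automorphisms on an abelian Polish group
$B$ extends uniquely to a jointly continuous action of $G$ by automorphisms.
\end{lemma}

\begin{proof}
Fix $(g,b)\in G\times B$ and $\varepsilon>0$. Choose an open identity neighborhood
$V$ in $G$ and $\eta>0$ such that $|ve|\leq\varepsilon$ for $v\in V\cap\Gamma$ and
$|e|<\eta$. Choose $t\in\Gamma$ with $g\in Vt$. For $\gamma,\gamma'\in\Gamma$ and
$b',b''\in B$,
\begin{equation*}
\gamma b'-\gamma'b''=(\gamma t^{-1})\,t\left(b'-\gamma^{-1}\gamma'b''\right).
\end{equation*}
If $\gamma,\gamma'$ are close enough to $g$ and $b',b''$ are close enough to $b$,
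then $\gamma t^{-1}\in V$ and $|t(b'-\gamma^{-1}\gamma'b'')|<\eta$. In that case
$|\gamma b'-\gamma'b''|\leq\varepsilon$. So the action map has oscillation zero at
every point of $G\times B$, and it extends continuously to $G\times B$. The
algebraic identities and uniqueness follow by density.
\end{proof}

\begin{theorem}
Let $G$ be a Polish group, and let $\Gamma$ be any countable dense subgroup of $G$.
For all Polish $G$-modules $A$ and all $n\geq0$, there are natural isomorphisms
\begin{equation*}
H^n_{\Bor}(G,A)\cong H^n_{\cts}(\Gamma,A).
\end{equation*}
\end{theorem}

\begin{proof}
The spaces $\Gamma^q$ are countable and metrizable, hence zero-dimensional. By
Michael's theorem, continuous cochains on $\Gamma$ lift along surjections of Polish
modules. Also $A^\Gamma=A^G$. Thus $H^*_{\cts}(\Gamma,-)$ is a cohomological functor
on $\PG$. By Lemma \ref{Lemma:Buchsbaum} and Theorem \ref{Theorem:Yoneda}, it
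suffices to show that it is effaceable.

We repeat the arguments of Section \ref{Section:effacement}, taking $\U^q(A)$ to be
the group of continuous functions $f:\Gamma^{q+1}\to A$ such that $\|uf-f\|\to0$ as
$u\to1$ in $\Gamma$. Lemma \ref{Lemma:vectors} is valid for any topological group,
so this is a complete group with a jointly continuous action of $\Gamma$. The
rounding maps send $\Gamma$ into itself, so the proof of Proposition
\ref{Proposition:primitive} applies to it without change. The proof of Lemma
\ref{Lemma:graph} yields a Polish group $P$ with a jointly continuous action of
$\Gamma$. By Lemma \ref{Lemma:extension}, $P$ is a Polish $G$-module, and $\pi$ is
$G$-equivariant by density.

A continuous cocycle on $\Gamma$ already belongs to $\U^n(A)$, so no regularization
is needed. In the proof of Theorem \ref{Theorem:effacement}, we choose the lifts
$p_k$ to be continuous. The map $(m,x)\mapsto\Theta_k(m)(x)$ is jointly continuous,
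since $\Theta_k$ is continuous for the uniform norm. Hence the cochains
$\langle\Theta_k,p_k\rangle$ are continuous, and the given cocycle is the coboundary
of a continuous cochain with values in $B$.
\end{proof}

\subsection{Non-Archimedean groups}

A Polish group is \emph{non-Archimedean} if its open subgroups form a neighborhood
basis at the identity. For such groups the submeasure is not needed, and we retain
more control over the effacing module.

\begin{corollary}
In the setting of Theorem \ref{Theorem:effacement}, suppose that $G$ is
non-Archimedean. If $A$ is non-Archimedean, then $B$ can be chosen non-Archimedean.
If $A$ is countable, then $B$ can be chosen countable.
\end{corollary}

\begin{proof}
Take $d$ to be a right-invariant ultrametric, and use only the parameter
$\omega=(0,0,\ldots)$. Then $i_r^\omega(x)=i_r^\omega(x')$ whenever $d(x,x')<r$. So
the indices are locally constant, and $\rho_r^\omega(ux)=u\rho_r^\omega(x)$ for all
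$x$ whenever $d(u,1)<r$. The proof of Proposition \ref{Proposition:primitive} now
produces a primitive in $\U^{q-1}(A)$, and we can take $A_k=A$ for all $k$ in the
proof of Theorem \ref{Theorem:effacement}.

If $A$ is non-Archimedean, choose its norm to be ultrametric. If $A$ is countable,
then it is discrete, and we choose the norm with values in $\{0,1\}$. In either case
the norm of $\U^q(A)$ is of the same kind. Hence the modules $P_k$, $K_k$, and $B$
are non-Archimedean in the first case. In the second case they are discrete and
separable, and therefore countable.
\end{proof}

\end{document}
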